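\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\op}{\textup{op}}
\newcommand{\dd}{\mathrm{d}}

\title{Mean balance under strict overlap:\\ a proof by extrapolating mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Strict overlap limits how different the treated and control populations of an observational study can be. D'Amour, Ding, Feller, Lei and Sekhon made this precise by bounding the distance between the two covariate means in terms of either covariance matrix, with constants that do not depend on the dimension. Their proof combines an information-theoretic bound on the $\chi^2$-divergence with the Cauchy--Schwarz inequality, once for each population. We give a proof that uses neither. Under strict overlap, the line through the two covariate distributions consists of probability measures for some distance beyond both of them. The variance along this line is a parabola, and it is non-negative at the two ends. Evaluating it at the control and treated populations gives both halves of the theorem, with the original constants. The same argument describes exactly which means and covariance matrices are compatible with strict overlap.
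\end{abstract}

\section{Introduction}

Observational studies often adjust for long lists of covariates. Identification of an average treatment effect then relies on overlap between the treated and control populations \citep{RR1983}, and standard inference usually relies on \emph{strict overlap}, which keeps the propensity score a fixed distance from zero and one \citep{KT2010}. \citet{DDFLS2021} showed how demanding this condition is in high dimensions. Their main theorem bounds the Euclidean distance between the two covariate means by a dimension-free multiple of the largest standard deviation of a one-dimensional projection. \citet[Theorem~20.1]{Ding2024} gives a textbook version.

The original proof measures the discrepancy between the populations by a $\chi^2$-divergence. It bounds this divergence using a theorem of \citet{Rukhin1997}, converts the result into a bound on means by the Cauchy--Schwarz inequality, and repeats both steps with the populations exchanged. The simplest variant we know has the same structure, with Rukhin's theorem replaced by the variance inequality of \citet{BD2000} or by the convexity argument of \citet[Corollary~2]{Binette2019}.

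We prove the theorem from the fact that a variance cannot be negative. The idea is to form mixtures of the two populations and let the mixing weight leave the unit interval. Strict overlap says how far the weight can go before the mixture acquires negative mass. As a function of the weight, the variance is a downward parabola whose curvature is set by the difference in means. If that difference were too large, the variance would become negative too early.

The objects in this argument are familiar from other fields. The two extreme mixtures are of the kind used in mixture proportion estimation and in classification with noisy labels \citep{BLS2010,BFHPS2016}, which is the closest precedent for our construction. A related reduction to two components is used in differential privacy \citep{KOV2015}. The formula for the variance of a mixture is classical; see, for example, \citet[Section~4.1]{CM2010}. In robust statistics, bounded variance is known to control the shift in the mean under a one-sided bound on the density ratio \citep{SCV2018}. Our contribution is the proof that results from following the variance along the extended line, which we have not found in the literature. It invokes none of the results just cited.

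Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:moments} shows that the argument captures every restriction on means and covariances, and Section~\ref{sec:discussion} compares it with the divergence-based proof.

\section{Preliminaries}
\label{sec:prelim}

Let $T\in\{0,1\}$ be a treatment indicator and let $X\in\mathbb R^p$ be a covariate vector. Write $e(X):=P(T=1\mid X)$ for the propensity score and $\pi:=P(T=1)$. Outcomes play no role in what follows.

\begin{assumption}[Strict Overlap]
\label{assn:overlap}
There is a constant $\eta\in(0,1/2)$ such that $\eta\le e(X)\le 1-\eta$ almost surely.
\end{assumption}

Taking expectations gives $\eta\le\pi\le1-\eta$. For $j\in\{0,1\}$, let $P_j$ be the distribution of $X$ given $T=j$, with mean $\mu_j$ and covariance matrix $\Sigma_j$. We take $\E\|X\|^2$ to be finite, so that these exist. Here $\|\cdot\|$ is the Euclidean norm, and $\|\Sigma_j\|_\op$ is the maximum of $u'\Sigma_ju$ over unit vectors $u$. Following \citet{DDFLS2021}, set
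\[
b_{\min}:=\frac{1-\pi}{\pi}\,\frac{\eta}{1-\eta},
\qquad
b_{\max}:=\frac{1-\pi}{\pi}\,\frac{1-\eta}{\eta},
\]
so that $0<b_{\min}\le1\le b_{\max}$.

\section{Implications of Strict Overlap for Means}
\label{sec:main}

\subsection{Framework}

We start, as the original proof does, from Bayes' rule. For every measurable set $A$,
\[
\pi P_1(A)=\E\big[e(X)\,I\{X\in A\}\big],
\qquad
(1-\pi)P_0(A)=\E\big[\{1-e(X)\}\,I\{X\in A\}\big].
\]
Assumption~\ref{assn:overlap} says that the odds $e(X)/\{1-e(X)\}$ lie between $\eta/(1-\eta)$ and $(1-\eta)/\eta$. It is therefore equivalent to the inequalities between measures
\begin{equation}
\label{eq:sandwich}
b_{\min}P_0\le P_1\le b_{\max}P_0 .
\end{equation}

\subsection{Strict Overlap Keeps the Means Close}

The following is Theorem~1 of \citet{DDFLS2021}, who write the constants $B_0$ and $B_1$ as $B_{\chi^2(1\|0)}$ and $B_{\chi^2(0\|1)}$.

\begin{theorem}
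\label{thm:main}
Under Assumption~\ref{assn:overlap},
\[
\|\mu_0-\mu_1\|\le
\min\Big\{\|\Sigma_0\|_\op^{1/2}\,B_0^{1/2},\ \ \|\Sigma_1\|_\op^{1/2}\,B_1^{1/2}\Big\},
\]
where $B_0:=(1-b_{\min})(b_{\max}-1)$ and $B_1:=(1-b_{\max}^{-1})(b_{\min}^{-1}-1)$.
\end{theorem}

\begin{proof}
If $b_{\min}=1$ or $b_{\max}=1$, then \eqref{eq:sandwich} forces $P_0=P_1$ and there is nothing to prove. Otherwise, consider $P_t:=(1-t)P_0+tP_1$ for real $t$. By \eqref{eq:sandwich}, this is a probability measure at
\begin{equation}
\label{eq:ends}
t_-:=-\frac1{b_{\max}-1}<0
\qquad\text{and}\qquad
t_+:=\frac1{1-b_{\min}}>1,
\end{equation}
where it equals $(b_{\max}P_0-P_1)/(b_{\max}-1)$ and $(P_1-b_{\min}P_0)/(1-b_{\min})$, respectively.

Write $\mu_1-\mu_0=\delta u$ with $\delta\ge0$ and $\|u\|=1$, put $g(x):=u'x$, and let
\[
V(t):=\int g^2\,\dd P_t-\Big(\int g\,\dd P_t\Big)^2 .
\]
Both integrals are affine in $t$, and the second has slope $\delta$. Hence $V(t)-\delta^2(t-t_-)(t_+-t)$ is affine in $t$. At $t_-$ and $t_+$ it equals a variance, so it is non-negative there and thus in between:
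\begin{equation}
\label{eq:parabola}
V(t)\ge\delta^2(t-t_-)(t_+-t),\qquad t_-\le t\le t_+ .
\end{equation}
At $t=0$ and $t=1$ this reads $u'\Sigma_0u\ge\delta^2/B_0$ and $u'\Sigma_1u\ge\delta^2/B_1$. Since $u'\Sigma_ju\le\|\Sigma_j\|_\op$, the theorem follows.
\end{proof}

The proof explains the form of the constants. Their four factors are the reciprocals of the distances from the two populations, at $t=0$ and $t=1$, to the two ends of the segment:
\[
0-t_-=\frac1{b_{\max}-1},\qquad
t_+-0=\frac1{1-b_{\min}},\qquad
1-t_-=\frac1{1-b_{\max}^{-1}},\qquad
t_+-1=\frac1{b_{\min}^{-1}-1}.
\]

Because $\sum_k|v_k|\le p^{1/2}\|v\|$ for $v\in\mathbb R^p$, we also recover Corollary~1 of \citet{DDFLS2021}.

\begin{corollary}[Average Imbalance]
Under Assumption~\ref{assn:overlap}, the coordinates of the two means satisfy
\[
p^{-1}\sum_{k=1}^p|\mu_{0,k}-\mu_{1,k}|
\le p^{-1/2}\min_{j\in\{0,1\}}\big(B_j\|\Sigma_j\|_\op\big)^{1/2}.
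\]
\end{corollary}

For fixed $\eta$ and $\pi$, the average imbalance thus tends to zero whenever one of the two operator norms is $o(p)$.

\begin{remark}[Nonlinear Functions]
\label{rem:general}
The derivation of \eqref{eq:parabola} does not use the linearity of $g$. For any square-integrable $g$, it applies with $\delta:=\E_{P_1}(g)-\E_{P_0}(g)$ and gives
\[
\{\E_{P_1}(g)-\E_{P_0}(g)\}^2\le B_j\,\var_{P_j}(g),\qquad j\in\{0,1\}.
\]
This is the functional bound in Appendix~B of \citet{DDFLS2021}. For $g=\dd P_1/\dd P_0$, both $\delta$ and $\var_{P_0}(g)$ equal $\chi^2(P_1\|P_0)$, and we obtain $\chi^2(P_1\|P_0)\le B_0$. The divergence bound on which the original proof rests is therefore a consequence of \eqref{eq:parabola}.
\end{remark}

\section{Strict Overlap and Moment Restrictions}
\label{sec:moments}

The proof uses Assumption~\ref{assn:overlap} only to ensure that the variances at $t_-$ and $t_+$ are non-negative. This section, which Theorem~\ref{thm:main} does not need, shows that those two conditions are all that strict overlap says about means and covariances. We fix $\eta<\pi<1-\eta$ throughout, and write $M\preceq N$ when $N-M$ is positive semidefinite.

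\begin{proposition}[Attainable Moments]
\label{prop:moments}
Let $\mu_0,\mu_1\in\mathbb R^p$, let $\Sigma_0,\Sigma_1$ be symmetric $p\times p$ matrices, and put $\Delta:=\mu_1-\mu_0$. These are the group means and covariance matrices of some pair $(X,T)$ satisfying $P(T=1)=\pi$ and Assumption~\ref{assn:overlap} if and only if
\begin{equation}
\label{eq:moments}
b_{\min}\Big(\Sigma_0+\frac{\Delta\Delta'}{1-b_{\min}}\Big)
\ \preceq\ \Sigma_1\ \preceq\
b_{\max}\Big(\Sigma_0-\frac{\Delta\Delta'}{b_{\max}-1}\Big).
\end{equation}
\end{proposition}

Appendix~\ref{app:moments} gives the proof. The two inequalities in \eqref{eq:moments} state that the covariance matrices of $P_{t_+}$ and $P_{t_-}$ are positive semidefinite. When both matrices vanish, Theorem~\ref{thm:main} holds with equality, as the next example shows.

\begin{example}[Two Covariate Profiles]
Let $X$ take the values $0$ and $w\ne0$, with $e(0)=\eta$, $e(w)=1-\eta$ and $P(X=w)=(\pi-\eta)/(1-2\eta)$. Then $P_{t_-}$ and $P_{t_+}$ are the point masses at $0$ and $w$. The affine function in the proof vanishes at both ends, so \eqref{eq:parabola} is an identity. Moreover, $u=w/\|w\|$ and each $\Sigma_j$ is a multiple of $ww'$, so $u'\Sigma_ju=\|\Sigma_j\|_\op$. Both bounds in Theorem~\ref{thm:main} are attained, in every dimension.
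\end{example}

\section{Discussion}
\label{sec:discussion}

Our proof shares two steps with the earlier one: Bayes' rule at the start and projection onto the direction of imbalance. The simplification lies between them. In its shortest form, recorded in Appendix~\ref{app:divergence}, the earlier route needs a change-of-measure identity, the Cauchy--Schwarz inequality and a bound on the variance of the likelihood ratio. It then needs a second pass with the reciprocal ratio.

That route is not long once Rukhin's theorem has been removed, and our gain over it is in the number of ingredients. We compare one quadratic with its chord, and the two halves of the theorem are two values of the resulting inequality. Comparison with a chord also underlies the Bhatia--Davis inequality, where it bounds the divergence and Cauchy--Schwarz is still needed to reach the means. Applied to the mixing weight, it reaches the means directly, and no density or divergence has to be introduced.

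The argument relies on the variance being quadratic in the mixing weight. For the Kullback--Leibler and higher-moment bounds of \citet{DDFLS2021}, $f$-divergences remain the natural tool.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition~\ref{prop:moments}}
\label{app:moments}

Define the affine functions
\[
m(t):=(1-t)\mu_0+t\mu_1,
\qquad
M(t):=(1-t)(\Sigma_0+\mu_0\mu_0')+t(\Sigma_1+\mu_1\mu_1'),
\]
and let
\[
S(t):=M(t)-m(t)m(t)'=(1-t)\Sigma_0+t\Sigma_1+t(1-t)\Delta\Delta'.
\]
Substituting \eqref{eq:ends} gives
\begin{align*}
(1-b_{\min})\,S(t_+)&=\Sigma_1-b_{\min}\Sigma_0-\frac{b_{\min}}{1-b_{\min}}\Delta\Delta',\\
(b_{\max}-1)\,S(t_-)&=b_{\max}\Sigma_0-\Sigma_1-\frac{b_{\max}}{b_{\max}-1}\Delta\Delta'.
\end{align*}
Thus \eqref{eq:moments} holds if and only if $S(t_-)$ and $S(t_+)$ are positive semidefinite. Under Assumption~\ref{assn:overlap}, these are the covariance matrices of the probability measures $P_{t_-}$ and $P_{t_+}$, which proves necessity.

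For sufficiency, let $Q_\pm$ be the possibly degenerate Gaussian distributions with means $m(t_\pm)$ and covariance matrices $S(t_\pm)$. For $t_-\le t\le t_+$, define the probability measure
\[
P_t:=\frac{t_+-t}{t_+-t_-}\,Q_-+\frac{t-t_-}{t_+-t_-}\,Q_+ .
\]
Its first and second moments are affine in $t$. They agree with $m(t)$ and $M(t)$ at both ends, and hence throughout. In particular, $P_j$ has mean $\mu_j$ and covariance matrix $\Sigma_j$ for $j\in\{0,1\}$.

In passing from $P_0$ to $P_1$, the weight on $Q_-$ is multiplied by $(t_+-1)/t_+=b_{\min}$, and the weight on $Q_+$ by $(1-t_-)/(-t_-)=b_{\max}$. Hence \eqref{eq:sandwich} holds. Draw $T$ with $P(T=1)=\pi$ and then draw $X$ from $P_T$. This pair has the required moments, and it satisfies Assumption~\ref{assn:overlap} because that assumption is equivalent to \eqref{eq:sandwich}. \qed

\section{The Divergence-Based Argument}
\label{app:divergence}

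For comparison only, we record the proof of \citet{DDFLS2021} with Rukhin's theorem replaced by the argument of \citet{BD2000}. We regard this version as known. Let $L:=\dd P_1/\dd P_0$, so that $b_{\min}\le L\le b_{\max}$ and $\E_{P_0}(L)=1$. Then
\begin{align}
\E_{P_1}(g)-\E_{P_0}(g)&=\cov_{P_0}(g,L),\label{eq:change}\\
\cov_{P_0}(g,L)^2&\le\var_{P_0}(g)\,\var_{P_0}(L),\label{eq:cs}\\
\var_{P_0}(L)&=B_0-\E_{P_0}\{(L-b_{\min})(b_{\max}-L)\}\le B_0 .\label{eq:bd}
\end{align}
Steps \eqref{eq:change} and \eqref{eq:cs} form the inequality of \citet{Hammersley1950} and \citet{CR1951}, and \eqref{eq:bd} is the Bhatia--Davis inequality. Taking $g(x)=u'x$ gives the first bound in Theorem~\ref{thm:main}. The second follows by repeating the three steps under $P_1$, with $1/L\in[b_{\max}^{-1},b_{\min}^{-1}]$ in place of $L$.

\begin{thebibliography}{99}

\bibitem[Bhatia and Davis(2000)]{BD2000}
Bhatia, R. and Davis, C. (2000).
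A better bound on the variance.
\emph{American Mathematical Monthly} 107, 353--357.

\bibitem[Binette(2019)]{Binette2019}
Binette, O. (2019).
A note on reverse Pinsker inequalities.
\emph{IEEE Transactions on Information Theory} 65, 4094--4096. arXiv:1805.05135.

\bibitem[Blanchard et~al.(2016)]{BFHPS2016}
Blanchard, G., Flaska, M., Handy, G., Pozzi, S. and Scott, C. (2016).
Classification with asymmetric label noise: consistency and maximal denoising.
\emph{Electronic Journal of Statistics} 10, 2780--2824. arXiv:1303.1208.

\bibitem[Blanchard et~al.(2010)]{BLS2010}
Blanchard, G., Lee, G. and Scott, C. (2010).
Semi-supervised novelty detection.
\emph{Journal of Machine Learning Research} 11, 2973--3009.

\bibitem[Chafa\"i and Malrieu(2010)]{CM2010}
Chafa\"i, D. and Malrieu, F. (2010).
On fine properties of mixtures with respect to concentration of measure and Sobolev type inequalities.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 46, 72--96. arXiv:0805.0987.

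\bibitem[Chapman and Robbins(1951)]{CR1951}
Chapman, D.~G. and Robbins, H. (1951).
Minimum variance estimation without regularity assumptions.
\emph{Annals of Mathematical Statistics} 22, 581--586.

\bibitem[D'Amour et~al.(2021)]{DDFLS2021}
D'Amour, A., Ding, P., Feller, A., Lei, L. and Sekhon, J. (2021).
Overlap in observational studies with high-dimensional covariates.
\emph{Journal of Econometrics} 221, 644--654. arXiv:1711.02582.

\bibitem[Ding(2024)]{Ding2024}
Ding, P. (2024).
\emph{A First Course in Causal Inference}.
Chapman and Hall/CRC. arXiv:2305.18793.

\bibitem[Hammersley(1950)]{Hammersley1950}
Hammersley, J.~M. (1950).
On estimating restricted parameters.
\emph{Journal of the Royal Statistical Society, Series B} 12, 192--240.

\bibitem[Kairouz et~al.(2015)]{KOV2015}
Kairouz, P., Oh, S. and Viswanath, P. (2015).
The composition theorem for differential privacy.
In \emph{Proceedings of the 32nd International Conference on Machine Learning}.

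\bibitem[Khan and Tamer(2010)]{KT2010}
Khan, S. and Tamer, E. (2010).
Irregular identification, support conditions, and inverse weight estimation.
\emph{Econometrica} 78, 2021--2042.

\bibitem[Rosenbaum and Rubin(1983)]{RR1983}
Rosenbaum, P.~R. and Rubin, D.~B. (1983).
The central role of the propensity score in observational studies for causal effects.
\emph{Biometrika} 70, 41--55.

\bibitem[Rukhin(1997)]{Rukhin1997}
Rukhin, A.~L. (1997).
Information-type divergence when the likelihood ratios are bounded.
\emph{Applicationes Mathematicae} 24, 415--423.

\bibitem[Steinhardt et~al.(2018)]{SCV2018}
Steinhardt, J., Charikar, M. and Valiant, G. (2018).
Resilience: a criterion for learning in the presence of arbitrary outliers.
In \emph{9th Innovations in Theoretical Computer Science Conference}. arXiv:1703.04940.

\end{thebibliography}

\end{document}
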